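\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of dispersion-managed solitons\\ at nonzero average dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exactly periodic breathing pulses in an optical line with a two-step dispersion map are considered without averaging. It is proven that no such pulse of finite width and bandwidth exists if the average dispersion is nonzero and one of the fibers has normal dispersion. The pulse amplitude and the map strength are arbitrary, and there are no exceptional maps. In particular, the existence threshold for negative average dispersion is zero at every amplitude.
\end{abstract}

{\it PACS numbers:} 05.45.Yv, 42.65.Tg, 42.81.Dp

\medskip

Dispersion management (DM), the periodic alternation of fibers with anomalous and normal dispersion, is a standard way to control short pulses in optical lines and fiber lasers \cite{review}. Without losses the pulse envelope $u$ obeys the nonlinear Schr\"odinger equation (NLS)
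\begin{equation}\label{nls}
iu_z+d(z)u_{tt}+|u|^2u=0 .
\end{equation}
In a two-step map, $d(z)$ has period $L=L_1+L_2$. It equals $D_1$ on a fiber of length $L_1$ and $D_2$ on the next fiber, of length $L_2$. Its average is $d_0=(D_1L_1+D_2L_2)/L$. By a DM soliton we mean a solution with
\begin{equation}\label{floq}
u(z+L,t)=e^{ikL}u(z,t),\qquad k\in\mathbb R,
\end{equation}
that is continuous in $z$ in the norm $\|u\|_\Sigma^2=\int[\,|u_t|^2+(1+t^2)|u|^2]\,dt$.

Pulses obeying (\ref{floq}) to high accuracy are seen numerically for both signs of $d_0$ \cite{nijhof}. Lushnikov \cite{lush} derived a necessary condition for their existence from the virial theorem. For a sufficiently weak nonlinearity it forbids solitons with $d_0<0$ once $|d_0|$ exceeds a threshold that grows with the amplitude. For the averaged model \cite{gt}, solitons were later shown to exist at $d_0\ge0$ \cite{zgjt} and to decay exponentially \cite{ehl}. For Eq.~(\ref{nls}) itself, perturbation theory and numerics indicate slow radiative losses \cite{yk,py}, and small localized data are known to disperse \cite{mz}. These works do not decide whether exact solitons exist below the threshold of Ref.~\cite{lush}, or at large amplitude. It is shown below that
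\begin{equation}\label{main}
d_0\ne0\quad\mbox{and}\quad\min(D_1,D_2)<0\qquad\Longrightarrow\qquad u\equiv0
\end{equation}
for every DM soliton. This covers all two-step maps with $d_0<0$.

The proof continues the pulse to complex $t$ and uses the integrability of NLS in each fiber. We show that the pulse at the junctions has a pole, and then that this pole is incompatible with periodicity. The hardest maps are the resonant ones, for which $D_1L_1$ is an integer multiple of $d_0L$, because the waves emitted at the two junctions could then cancel. They are excluded by an exact identity for the monodromy around the poles. The link between complex singularities and radiation is familiar from the theory of small Klein--Gordon breathers \cite{sk}, but no small parameter is used here.

If neither $D_j$ is positive, (\ref{main}) follows from (\ref{floq}) and the virial identity
\[
\frac{d}{dz}\,{\rm Im}\int t\bar uu_t\,dt=2d(z)\int|u_t|^2dt-\frac12\int|u|^4dt .
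\]
So assume that $D_1D_2<0$, $d_0\neq0$ and $u\not\equiv0$. We write $t=x+iy$, $\omega=\xi+i\eta$, $\langle t\rangle=(1+|t|^2)^{1/2}$, $v^*(t)=\overline{v(\bar t)}$ and $\check v(t)=v(-t)$. Constants $C,c>0$ may depend on the soliton.

\medskip

The first step is to show that $u$ is analytic and exponentially localized. Put $F=|u|^2u$, $\hat u=\int ue^{i\omega t}dt$ and $\mathcal D(z)=\int_0^zd$. Integration of (\ref{nls}) over one period gives
\begin{equation}\label{duh}
\big[e^{iL(k+d_0\omega^2)}-1\big]\hat u(z,\omega)=G\equiv i\int_z^{z+L}e^{i[\mathcal D(z')-\mathcal D(z)]\omega^2}\hat F(z',\omega)\,dz' .
\end{equation}
Let $\mathcal X=C([0,L];\Sigma)$. Let $\mathcal Y$ be the Hilbert space of functions with $\langle t\rangle^2F$ and $\langle t\rangle F_t$ in $L^2([0,L]\times\mathbb R)$, extended in $z$ as in (\ref{floq}). Since $\sup\langle t\rangle|v|^2\le C\|v\|_\Sigma^2$, the map $u\mapsto|u|^2u$ is a bounded cubic map from $\mathcal X$ to $\mathcal Y$. If $\Pi$ is a smooth cutoff to $|\omega|\ge\omega_0\gg1$, then any $u\in\mathcal X$ and $F\in\mathcal Y$ related by (\ref{duh}) satisfy
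\begin{equation}\label{smooth}
\|\Pi u\|_{\mathcal X}\le C\omega_0^{-1/2}\|F\|_{\mathcal Y}.
\end{equation}
Indeed, the bracket in (\ref{duh}) is periodic in $\nu=\omega^2$ and has simple zeros, at which $G$ vanishes. Hardy's inequality on each period gives
\[
\|\Pi u\|_\Sigma\le C\sum_{n\le2}\|\omega\,\partial_\nu^nG\|_{L^2(|\omega|>\omega_0/2)} .
\]
The terms containing $\omega^{-1}\widehat{t^2F}$ or $\omega^{-2}\widehat{tF}$ clearly obey (\ref{smooth}). The others contain $\hat\phi$ with $\phi=F_t$ or $tF$. By Minkowski's inequality in $t$ and Plancherel's theorem in $z'$ on each fiber, they are at most $C\omega_0^{-1/2}\int\|\phi\|_{L^2_z}dt$. This proves (\ref{smooth}).

The linear map $F\mapsto\Pi u$, defined on a subspace of $\mathcal Y$, extends to an operator $\mathcal R:\mathcal Y\to\mathcal X$ with the same bound. We now use Angenent's parameter trick \cite{ang}. For the translate $u^s=u(z,t+s)$, the function $v=\Pi u^s$ solves $v=\mathcal RF(v+(1-\Pi)u^s)$, and $(1-\Pi)u^s$ is analytic in $s$. For large $\omega_0$ the implicit function theorem shows that $s\mapsto u^s\in\mathcal X$ is real analytic. Hence $u(z,\cdot)$ is holomorphic in a strip, and $\langle t\rangle u$ is bounded in $L^2\cap L^\infty$ on its horizontal lines.

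Take a small $\beta>0$ and put $F^\sharp=[F(t+i\beta)+F(t-i\beta)]/2$, where $F=u^2u^*$. Then $\hat F=\hat F^\sharp/\cosh\beta\omega$. Since $\hat u$ is bounded, $G$ vanishes to full order at the real zeros of the bracket in (\ref{duh}), so we may divide by the bracket with any rule for bypassing them. Thus $u(z)=\int_z^{z+L}\mathcal K*F^\sharp(z')\,dz'$, where
\[
\mathcal K(t)=\frac{i}{2\pi}\int_{\eta=-\alpha}\frac{e^{i[\mathcal D(z')-\mathcal D(z)]\omega^2-i\omega t}\,d\omega}{[e^{iL(k+d_0\omega^2)}-1]\cosh\beta\omega},\qquad 0<\alpha\ll\beta .
\]
We have $|\mathcal K|\le Ce^{-\alpha t}$ for $t>0$. Moving the contour to $\eta=\alpha$, across poles of order at most two, gives $|\mathcal K|\le C\langle t\rangle$ for $t<0$. Therefore $U(x)=\sup_{z,\,t\ge x}|u|$ satisfies
\[
U(x)\le Ce^{-\alpha x/4}+C\sup_z\int_{3x/4}^\infty t\,|F^\sharp|\,dt .
\]
The bounds on $\langle t\rangle u$ give $U=O(x^{-2})$. For small $\beta$ the two-constants theorem gives $|F^\sharp(t)|\le CU(t-1)^{2.9}$. We obtain first $U=O(x^{-3})$ and then $U(x)\le Ce^{-\alpha x/4}+CU(x/2)^2$. Iteration yields exponential decay, and the left tail is treated in the same way. By interpolation there are $\kappa>0$ and $0<y_*\le1$ such that
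\begin{equation}\label{strip}
|u(z,t)|\le Ce^{-\kappa|x|},\qquad|y|\le y_* .
\end{equation}

\medskip

Next we express periodicity through scattering data. In fiber $j$ the variable $s=D_jz$ turns (\ref{nls}) into $iv_s+v_{tt}+2\epsilon_j|v|^2v=0$, with $\epsilon_j=1/(2D_j)$. Let $\Phi_j$ be the forward flow of this equation over an interval of length $S_j=|D_j|L_j$. Let $f$ and $g$ be the pulse at the entrance and at the exit of the anomalous fiber. Number the fibers so that $S_1>S_2$, and absorb a constant phase into $g$. Then
\begin{equation}\label{fg}
g=\Phi_1f=e^{i\theta}\Phi_2f,\qquad\Delta\equiv S_1-S_2=|d_0|L>0,\qquad\epsilon_1\epsilon_2<0 .
\end{equation}
Only (\ref{strip}) and (\ref{fg}) are used below. Both are invariant under
\begin{equation}\label{sym}
(f,g)\to(\check f,\check g),\qquad(f,g)\to(g^*,f^*).
\end{equation}

Let $v$ be $f$, $g$ or one of their images under (\ref{sym}). For $j=1,2$ consider the Zakharov--Shabat problem \cite{zs}
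\begin{equation}\label{zs}
\chi_t=\begin{pmatrix}0&ve^{i\omega t}\\-\epsilon_jv^*e^{-i\omega t}&0\end{pmatrix}\chi,\qquad\chi(-\infty)=I,\qquad\chi(+\infty)=T=\begin{pmatrix}a&b\\\tilde b&\tilde a\end{pmatrix}.
\end{equation}
When needed we write $b_j^v$, and so on. Here $\det T=1$, $\tilde a=a^*$ and $\tilde b=-\epsilon_jb^*$. The function $b$ is holomorphic for $|\eta|<\kappa$. The function $a$ is holomorphic for $\eta>-\kappa$ and tends to $1$ at infinity. The standard evolution law of these data and (\ref{fg}) give
\begin{equation}\label{evol}
a_j^g=a_j^f\equiv a_j,\qquad b_1^g=e^{-iS_1\omega^2}b_1^f,\qquad b_2^g=e^{i\theta-iS_2\omega^2}b_2^f .
\end{equation}
Differentiating $\chi_{12}/\chi_{11}$ shows that, if $\chi_{11}\ne0$ on the path of integration,
\begin{equation}\label{refl}
r\equiv b/a=\int ve^{i\omega t}\chi_{11}^{-2}\,dt .
\end{equation}

Fix $\gamma_0>0$ with $4\gamma_0<\kappa$ and $4S_1\gamma_0<y_*$. For $|\gamma|\le\gamma_0$ put
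\[
p=ve^{-\gamma t},\qquad q=v^*e^{\gamma t},\qquad\zeta=\omega-i\gamma,\qquad
\|b\|_{\gamma,y}=\sup_{\xi\ge0,\,\pm}e^{y\xi}\,|b(\pm(\xi+i\gamma))| .
\]
The substitution $v\to\check v$ replaces $b(\omega)$ by $b(-\omega)$ and exchanges $|p(x+iy)|$ with $|q(-x+iy)|$. We also have
\begin{equation}\label{shift}
\|b^{v^*}\|_{\gamma,y}=\|b^v\|_{-\gamma,y},\qquad\|e^{-iS\omega^2}b\|_{\gamma,y}=\|b\|_{\gamma,y+2S\gamma}.
\end{equation}
The function $m=e^{i\zeta t}\chi_{21}/\chi_{11}$ obeys
\begin{equation}\label{ric}
m_t=i\zeta m-\epsilon_jq-pm^2,\qquad(\log\chi_{11})_t=pm .
\end{equation}

Let $Y>0$ and $H\ge H_0$, where $H_0$ is a fixed large constant. For $0\le y<Y$ define
\[
\delta(y)=\min(1,Y-y),\qquad J(y)=He^y/\delta,\qquad M(y)=He^y/\delta^2,\qquad\Lambda=He^Y .
\]
Note that $\int_0^yM\le2J(y)$. We say that $(v,\gamma)$ is of {\it class} $(Y,H)$ if $v$ is holomorphic for $|y|<Y$ and
\begin{equation}\label{class}
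\log|p|\le J(y),\qquad\log|q|\le J(y),\qquad|pq|\le M(y)^2\qquad(0\le y<Y).
\end{equation}
Constants below do not depend on $Y$ or $H$, except through a gap between two heights where this is indicated.

\medskip

The following estimates take us from the pulse to its scattering data.

{\it (I) Let $(v,\gamma)$ be of class $(Y,H)$. There is a weight $w>0$ on $0\le y<Y$, equal to $1$ on the real axis, such that}
\begin{equation}\label{weight}
|\nabla\log w|\le CM,\qquad|p|\le Mw,\qquad|q|\le CM/w .
\end{equation}
{\it For ${\rm Im}\,\zeta\ge0$ and ${\rm Re}\,\zeta\ge C_0M(y)$, with $C_0$ large,}
\begin{equation}\label{mbound}
|m|\le\frac{CM}{w\,{\rm Re}\,\zeta},\qquad|\log\chi_{11}|\le\frac{CMJ}{{\rm Re}\,\zeta}.
\end{equation}
{\it For any $\zeta$ and any solution $\chi$ of the differential equation in (\ref{zs}), the function $\psi=e^{-i\zeta t\sigma_3/2}\chi$, where $\sigma_3={\rm diag}(1,-1)$, satisfies}
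\begin{equation}\label{transfer}
\|\psi(x+iy)\|\le e^{CJ+|\zeta|y/2}\|\psi(x)\| .
\end{equation}
{\it Finally, for $j=1,2$ and $y<Y$, with $C$ depending on $Y-y$,}
\begin{equation}\label{direct}
\log\|b_j\|_{\gamma,y}\le C\Lambda .
\end{equation}

To prove this, let ${\rm dist}$ be the distance in the metric $C_1M(y)|dt|$, with $C_1$ large. We claim that
\begin{equation}\label{two}
|p(t)q(t')|\le CM(y)M(y')\,e^{{\rm dist}(t,t')} .
\end{equation}
Consider the disc of radius $y_*\delta/2$ about the higher of the two points. If the other point lies outside the concentric disc of half that radius, then ${\rm dist}\ge2J$ and (\ref{two}) follows from (\ref{class}). Otherwise let $\phi$ be harmonic in the disc, with boundary values $\max(\log|p|,-CJ)$. The maximum principle gives $\log|p|\le\phi$ and $\log|q|+\phi\le\log(CM^2)$. In the smaller disc $|\nabla\phi|\le CJ/\delta=CM$, and (\ref{two}) follows again.

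From (\ref{strip}) for $y\le y_*$ and (\ref{class}) for $y>y_*$ we also have $|p|,|q|\le Me^{{\rm dist}(t,\mathbb R)}$. Hence (\ref{weight}) holds for
\[
w(t)=\max\Big\{e^{-{\rm dist}(t,\mathbb R)},\ \sup_{t'}\frac{|p(t')|}{M(y')}\,e^{-{\rm dist}(t,t')}\Big\}.
\]
On the real axis $m$ and $\log\chi_{11}$ are $O(1/|\zeta|)$. Along a vertical line, (\ref{ric}) gives
\[
\partial_y(w|m|)\le(CM-{\rm Re}\,\zeta)\,w|m|+CM+M(w|m|)^2 ,
\]
and (\ref{mbound}) follows because $M$ increases with $y$. Gronwall's inequality for $|\psi_1|/w+|\psi_2|$, applied to each column of $\psi$, gives (\ref{transfer}).

For (\ref{direct}), let $\zeta=\xi\ge C_0M(0)$, and let $y'\le y$ be the largest height with $C_0M(y')\le\xi$. Interpolation between the real axis and $y''=(y+Y)/2$ gives $|p(x+iy')|\le\exp[C\Lambda-c|x|(1-y'/y'')]$. Moving the path in (\ref{refl}) to height $y'$ and using (\ref{mbound}), we get $|b|\le e^{C\Lambda-y'\xi}$. If $y'<y$, then $\xi\le CHe^{y'}$, so that $(y-y')\xi\le C\Lambda$. For $0\le\xi\le C_0M(0)$ the bound is trivial. The second ray in the norm is treated by passing to $\check v$. This proves (I).

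In particular, (\ref{strip}) and (\ref{direct}) imply
\begin{equation}\label{bsmall}
|b_j|+|\tilde b_j|\le Ce^{-y_*|\xi|/2},\qquad|\eta|\le\gamma_0 .
\end{equation}

\medskip

The converse passage is based on the Marchenko equation. Meromorphic continuation of this kind is known for integrable equations \cite{domrin}.

{\it (II) Let $\gamma\neq0$, $\|b_j^v\|_{\gamma,Y}\le N$, $N\ge2$ and $Y'<Y$. Then $v$ is meromorphic for $|y|<Y$, and for this $j$ the solution $\chi$ is single valued in $0\le y<Y$. The functions $p,q$ decay exponentially as $|x|\to\infty$, uniformly in $0\le y\le Y'$. If also $\|b_j^v\|_{-\gamma,Y}\le N$, then, with $C$ depending on $Y-Y'$ and $\gamma$,}
\begin{equation}\label{tail}
|v|\le e^{C\ell-|\gamma x|}\quad\mbox{for }|y|\le Y',\ |x|\ge C\ell,\qquad\ell=Y+\log N .
\end{equation}
{\it If $\|b_j^v\|_{\gamma,Y}$ is finite for both $j=1$ and $j=2$, then $v$ has no poles in $|y|<Y$.}

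For large negative real $t$ the inverse scattering formulas \cite{zs} read
\begin{align*}
\chi_{11}&=1+\int_0^\infty A(s)e^{i\omega s}ds,&
B(s)&=\Omega(t-s)+\int_0^\infty\Omega(t-s-s')A(s')\,ds',\\
\chi_{12}&=\int_0^\infty B(s)e^{i\omega(t-s)}ds,&
A(s)&=-\epsilon_j\int_0^\infty\Omega^*(t-s-s')B(s')\,ds',
\end{align*}
with $B(0)=v(t)$ and $A(0)=-\epsilon_j\int_{-\infty}^t|v|^2$. The conjugate formulas give $v^*$ and the second row of $\chi$. Here
\[
\Omega(t)=\frac1{2\pi}\int_{\eta=\kappa'}re^{-i\omega t}d\omega+\Omega_0(t),\qquad\kappa/2<\kappa'<\kappa .
\]
The line avoids the zeros of $a$, and $\Omega_0$ is a finite sum of polynomials times $e^{-i\omega_nt}$, taken over the zeros $\omega_n$ above it. No assumption on the zeros is needed. Indeed, cutting $v$ off to the right of a far negative point $x_1$ makes it small in $L^1$. This changes $r$ by $e^{i\omega x_1}$ times a function that decays in the upper half-plane and has poles only at the zeros of $a$.

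Move the far right part of the contour to $\eta=\gamma$ when $y\ge0$, and its far left part to $\eta=-\gamma$ when $y\le0$. This shows that $\Omega$ is holomorphic for $|y|<Y$, and that $P=\Omega e^{-\gamma t}$ and $Q=\Omega^*e^{\gamma t}$ are bounded by $e^{C\ell}$ for $x\le0$, $0\le y\le Y'$. They decay exponentially on the negative real axis, and hence in every lower half-strip.

After multiplication of $A$ and $B$ by exponentials, the Marchenko equations have kernels $P(t-s-s')$ and $Q(t-s-s')$. These define Hilbert--Schmidt operators $\mathcal P_t,\mathcal Q_t$ that are holomorphic in $t$ and tend to zero as $x\to-\infty$. By the analytic Fredholm theorem, $p$, $q$ and $\chi(t,\xi+i\gamma)$ are meromorphic in $0\le y<Y$, with poles only at the zeros of
\[
\tau_j(t)=\det(1+\epsilon_j\mathcal P_t\mathcal Q_t).
\]
The monodromy is analytic in $\omega$, so it is trivial for all $\omega$. The Neumann series gives the decay at $x\to-\infty$. It also gives (\ref{tail}) there, since under the additional hypothesis $|\Omega|,|\Omega^*|\le e^{C\ell-|\gamma x|}$. The end $x\to+\infty$ is treated by passing to $\check v$.

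The derivative of $\mathcal P_t\mathcal Q_t$ has rank one, which gives the known formula $\tau_j'/\tau_j=-A(0)=\epsilon_j\int_{-\infty}^t|v|^2$. Since $\epsilon_1\epsilon_2<0$, we get
\[
|\epsilon_2|\,\tau_1'/\tau_1+|\epsilon_1|\,\tau_2'/\tau_2=0 .
\]
If both $\tau_j$ are holomorphic, the residues of both terms are nonnegative, so neither $\tau_j$ can vanish. This proves (II).

\medskip

We now use $d_0\ne0$. Let $0<\gamma\le\gamma_0$ and $h=\Delta\gamma$.

{\it (III) If $(f,\gamma)$ and $(g^*,\gamma)$ are of class $(Y,H)$ with $Y\ge y_*/2$, then}
\begin{equation}\label{gain}
\log\|b_1^v\|_{\gamma,Y+h}\le C\Lambda,\qquad v=f,\ g^* .
\end{equation}

Indeed, (\ref{direct}), (\ref{evol}) and (\ref{shift}) bound both norms $\|b_2^g\|_{\pm\gamma,\,Y-2S_2\gamma-h/3}$ by $e^{C\Lambda}$. Put $Y_1=Y-2S_2\gamma-2h/3$. Then $|g|\le e^{C\Lambda-\gamma|x|}$ for $|y|\le Y_1$. This follows from (\ref{tail}) for $|x|\ge C\Lambda$ and from (\ref{class}) for the remaining $x$. The hypothesis persists when $Y$ is decreased, so at height $y$ we may replace $\Lambda$ by $He^{|y|}$ in this bound. The product $pq=gg^*$ does not depend on $\gamma$. Hence $(g,\gamma)$ is of class $(Y_1,CH)$, and (\ref{direct}) gives
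\[
\|b_1^f\|_{\gamma,Y+h}=\|b_1^g\|_{\gamma,Y_1-h/3}\le e^{C\Lambda}.
\]
The case $v=g^*$ follows from (\ref{sym}).

Let $\rho\ge y_*$ be the supremum of those $Y$ for which $f,g$ are holomorphic in $|y|<Y$ and the functions $p,q$ of $v=f$ and $v=g^*$ are bounded in $0\le y<Y$.

\medskip

{\it (IV) The number $\rho$ is finite.}

Suppose that $\rho=\infty$. We select points of fast growth, in the spirit of Zalcman's rescaling lemma \cite{zal}. Let $H=H(Y)\ge H_0$ be the least number for which $(f,\gamma)$ and $(g^*,\gamma)$ are of class $(Y,H)$. If $H>H_0$, then for one of these two there is a point $t_0$ at which
\begin{equation}\label{peak}
\max(\log|p|,\log|q|)>J/2\qquad\mbox{or}\qquad|pq|>M^2/4 .
\end{equation}
Put $R=Y-{\rm Im}\,t_0$. Suppose that $R\ge2R_*>0$ for all such points and all large $Y$. Then $H(Y)\le8H(Y-R_*)$, so $ff^*$ is entire of exponential type. The Fourier transform of $|f|^2$ then has compact support. It is also analytic by (\ref{strip}), so $f=0$, contrary to our assumption.

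Thus there is a sequence $Y\to\infty$ with $R\to0$, and all limits in the rest of this proof refer to it. Put
\[
J_0=\Lambda/R,\qquad\Lambda_1=\Lambda/R^{3/2},\qquad M_0=\Lambda/R^2,\qquad\mathcal U=\{0\le y\le Y-R/2\}.
\]
We will contradict (\ref{peak}) by showing that at $t_0$
\begin{equation}\label{goal}
|pq|=o(M_0^2),\qquad\log^+|p|+\log^+|q|=o(J_0).
\end{equation}

Take $j=1$ and let $\Psi(t,\zeta)$ be the Beals--Coifman matrix \cite{bc}. It is meromorphic in $\zeta$ off the real axis, with poles only at zeros of $a$ and $\tilde a$. Its boundary values from above and below are $e^{-i\zeta t\sigma_3/2}\,\Xi_\pm\,e^{i\zeta t\sigma_3/2}$, where
\[
\Xi_+=\chi\begin{pmatrix}1&-b/a\\0&1\end{pmatrix},\qquad
\Xi_-=\chi\begin{pmatrix}1&0\\-\tilde b/\tilde a&1\end{pmatrix}.
\]
We have $\det\Psi=1$, and $\Psi_{11}=\chi_{11}$ for ${\rm Im}\,\zeta>0$. The functions $p,q$ decay exponentially on every horizontal line with $y\ge0$. Therefore, for each such $t$,
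\[
\Psi=I+O(1/\zeta),\qquad\Psi_{12}=p/(i\zeta)+O(\zeta^{-2}).
\]

Fix a circle $|\zeta|=R_0$ enclosing the poles. By (\ref{transfer}), $\|\Psi\|\le e^{C(J(y)+\Lambda)}$ on it. By (\ref{transfer}), (\ref{bsmall}) and (\ref{gain}), the jump on the real axis outside it satisfies
\begin{equation}\label{jump}
\|\Psi_+-\Psi_-\|\le e^{C(J(y)+\Lambda)-h|\xi|}.
\end{equation}
Write $\Psi-I$ as a Cauchy integral over the circle and the two half-lines. Let $\Psi^0$ be the result of discarding the part with $|\xi|>\Lambda_1$. Then $\Psi^0$ is holomorphic for $|\zeta|>\Lambda_1$ and equals $I$ at infinity. For $t\in\mathcal U$ and $|\zeta|\ge2\Lambda_1$, H\"older's inequality gives
\begin{equation}\label{psi0}
\|\Psi^0\|\le e^{C(J(y)+\Lambda)},\qquad\|\Psi-\Psi^0\|\le\varepsilon\,|{\rm Im}\,\zeta|^{-1/4},\qquad\varepsilon=e^{CJ_0-h\Lambda_1}.
\end{equation}
The boundary values of $\Psi-\Psi^0$ are $O(\varepsilon)$ in $L^2$. Note that $J_0^{-1}\log\varepsilon\to-\infty$.

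Choose any points $t\in\mathcal U$ and consider
\[
V(s)=J_0^{-1}\log|\Psi^0_{11}(t,M_0/s)| .
\]
These functions are subharmonic and uniformly bounded above in discs $|s|<R^{-1/2}/2$ that exhaust the plane, and $V(0)=0$. By the compactness theorem for subharmonic functions \cite{horm}, a subsequence converges in $L^1_{\rm loc}$. The limit is subharmonic and bounded above in $\mathbb C$, so it is a constant. In the sector $\pi/6<\arg(1/s)<\pi/3$, for small $|s|$, Eqs.~(\ref{mbound}) and (\ref{psi0}) give $|V|\le C|s|+o(1)$. The constant is therefore zero.

By Hartogs' lemma \cite{horm}, $V\le o(1)$ on compact sets. In the above part of the sector $V$ is harmonic and tends to zero pointwise. Thus, for any fixed large $n$, uniformly in $t\in\mathcal U$,
\begin{equation}\label{flat}
|\Psi_{11}^0|\le e^{o(J_0)}\ \ \mbox{on }|\zeta|=M_0/n^2,\qquad
\log|\chi_{11}|=o(J_0)\ \ \mbox{at }\zeta=nM_0e^{i\pi/4}.
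\end{equation}

At the last value of $\zeta$, the function $\log|\chi_{11}|$ is harmonic in $|t-t_0|<R/2$. Its gradient at $t_0$ is thus $o(M_0)$, which means that $|pm|=o(M_0)$. Cauchy's estimate on a disc of radius $1/M_0$, with (\ref{weight}) and (\ref{mbound}), gives $|pm_t|\le CM_0^2/n$. Multiplying the Riccati equation (\ref{ric}) by $p$, we find $|pq|\le[C/n+o(1)]M_0^2$. Since $n$ is arbitrary, the first part of (\ref{goal}) follows.

For the second part let $t'=t_0-i(n-1)R$, so that $J(y')\le J_0/n$. The matrix $\Psi(t_0)e^{-i\zeta(t_0-t')\sigma_3/2}\Psi(t')^{-1}$ is the transfer matrix of $\psi$ from $t'$ to $t_0$, and so it is entire in $\zeta$. Its upper right entry shows that
\[
\oint\Psi_{12}(t_0)\Psi_{11}(t')\,d\zeta=\oint\Psi_{11}(t_0)\Psi_{12}(t')\,e^{-i\zeta(t_0-t')}d\zeta,
\]
where both integrals are over $|\zeta|=M_0/n^2$. On the left we expand the circle to infinity. This gives $2\pi p(t_0)$ plus integrals of the jump, which are $o(1)$ by (\ref{jump}) and (\ref{psi0}). By (\ref{psi0}) and (\ref{flat}), the right side is at most $\exp[CJ_0/n+o(J_0)]$. Hence $\log^+|p(t_0)|=o(J_0)$. The same argument for $\check v$ bounds $q$. This proves (\ref{goal}) and (IV).

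\medskip

Apply (III) with $Y=\rho-h/2$, and then (II). The functions $p,q$ of $f$ and $g^*$ continue meromorphically beyond $y=\rho$ and decay at both ends. By the definition of $\rho$,
\begin{equation}\label{pole}
f\mbox{ or }g\mbox{ has a pole on }|y|=\rho .
\end{equation}
So $\rho$ is the distance from the real axis to the nearest singularity, and it does not depend on $\gamma$.

From now on let $\gamma=\gamma_0/8$. We use the preceding conclusion for the two weights $8\gamma$ and $\gamma/2$. There is $y_1>\rho$ such that, in $0\le y\le y_1$, the poles of $f,f^*,g,g^*$ are finite in number and lie on $y=\rho$, $|x|<x_0$. For $|x|\ge x_0$ in this strip,
\begin{equation}\label{ends}
|f|,|g^*|\le C\min(e^{8\gamma x},e^{\gamma x/2}),\qquad
|f^*|,|g|\le C\min(e^{-8\gamma x},e^{-\gamma x/2}).
\end{equation}

A prime will now denote scattering data computed along a path that leaves the real axis, passes above these poles and returns. The matrix $T'$ is holomorphic for $|\eta|<\kappa$, and $\det T'=1$. By (II), $T_1'=T_1$. We will show that $r_2'=r_2$ as well, and that this contradicts (\ref{pole}). Define
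\[
l=b/\tilde a,\qquad\tilde r=\tilde b/\tilde a,\qquad\tilde l=\tilde b/a,
\]
\[
X=r_2'-r_2,\qquad Z=l_2'-l_2,\qquad\tilde X=\tilde r_2'-\tilde r_2,\qquad\tilde Z=\tilde l_2'-\tilde l_2 .
\]
The iterated integrals for $T$ and $T'$ show that
\begin{equation}\label{four}
Z^v=(X^{\check v^*})^*,\qquad\tilde X^v(\omega)=-\epsilon_2X^{v^*}(-\omega),\qquad\tilde Z^v(\omega)=-\epsilon_2(X^{\check v})^*(-\omega).
\end{equation}
In particular, the symmetry $(f,g)\to(\check g^*,\check f^*)$ exchanges $f$ with $g$, $r$ with $l$, $X$ with $Z$ and $\eta$ with $-\eta$, up to complex conjugation. We call it the mirror symmetry.

On a horizontal line of height $y\in[0,y_1]$, $y\ne\rho$, we have
\[
\chi_{11}(t)=1-\epsilon_j\iint_{x_2<x_1<x}v(t_1)v^*(t_2)e^{i\omega(t_1-t_2)}\chi_{11}(t_2)\,dx_1dx_2 .
\]
By (\ref{ends}), the kernel is absolutely integrable for $v=f,g$ and all $\eta\ge\gamma$. Hence $\chi_{11}$ is holomorphic in this half-plane of $\omega$, and $\chi_{11}-1=O(e^{7\gamma x})$ as $x\to-\infty$. One integration by parts shows that $\chi_{11}\to1$ as $|\omega|\to\infty$, uniformly on the line and in the region $x\le-x_0$. The second Jost column normalized at $+\infty$ obeys a similar equation throughout $x\ge x_0$. Comparison with it shows that the limits of $\chi_{11}$ and $\chi_{12}/\chi_{11}$ at the right end are $a,r$ for $y<\rho$ and $a',r'$ for $y>\rho$.

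It follows that $a'\to1$ at infinity in $\eta\ge\gamma$. It also follows that $X$ equals the integral (\ref{refl}) along a contour that comes from $+\infty$ at height $\rho-\beta$, turns at $x=-x_0$ and returns at height $\rho+\beta$. This contour avoids the left tail. Thus, although $r$ itself is known only in a strip, $X$ is holomorphic at large $|\omega|$ in the whole half-plane $\eta\ge\gamma$. There, for $v=f,g$ and every small $\beta>0$,
\begin{equation}\label{half}
|X|\le C_\beta e^{-\rho\xi+\beta|\xi|+x_0\eta},\qquad|\tilde Z|\le C_\beta e^{\rho\xi+\beta|\xi|+x_0\eta},
\end{equation}
where the second bound follows from (\ref{four}).

We will use the following form of Carlson's theorem. Let $W$ be holomorphic and of exponential type for $\eta\ge\gamma$ and large $|\omega|$. Suppose that on $\eta=\gamma$ it is $O(e^{-\lambda_+\xi})$ as $\xi\to+\infty$ and $O(e^{\lambda_-|\xi|})$ as $\xi\to-\infty$, with $\lambda_+>\lambda_-$. Then $W\equiv0$. Indeed, after multiplication by a suitable exponential, $W$ is bounded by the Phragm\'en--Lindel\"of principle and exponentially small on the boundary line, so its logarithmic integral diverges.

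We say that a function has {\it rate} $\lambda$ on a horizontal line if it is $O(e^{-(\lambda-\beta)\xi})$ as $\xi\to+\infty$ for every $\beta>0$. We write $W_1\simeq W_2$ if $W_1-W_2$ has some rate greater than $\rho$.

Let $\gamma\le\eta\le2\gamma$. For $v=f$, both off-diagonal entries in (\ref{zs}) are integrable on the horizontal lines. Hence $\tilde a_j'^f\to1$ as $\xi\to+\infty$, and (\ref{refl}) shows that
\begin{equation}\label{frate}
r_j^f\mbox{ has rate }\rho,\qquad r_j'^f\simeq0,\qquad r_1^f\simeq0,\qquad r_2^f\simeq-X^f .
\end{equation}
For $v=g$ the shifted integral (\ref{refl}) may diverge at the left end, but the difference of the integrands for $j=2$ and $j=1$ is $O(e^{4\gamma x})$ there. Put
\[
K_g=r_2^g-r_1^g,\qquad K_f=l_2^f-l_1^f .
\]
Raising the contour to $y=y_1$ and using $T_1'=T_1$, we obtain
\begin{equation}\label{krate}
K_g\simeq-X^g\quad(\gamma\le\eta\le2\gamma),\qquad K_f\simeq-Z^f\quad(-2\gamma\le\eta\le-\gamma).
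\end{equation}
The second relation is the mirror image of the first. Together with (\ref{half}), (\ref{frate}) and their mirror images, this shows that $K_f$ and $K_g$ both have rate $\rho$ on the four lines $\eta=\pm\gamma,\pm2\gamma$.

\medskip

We now compare the two junctions in the half-strip where $|\eta|\le2\gamma$ and $\xi$ is large. Eq.~(\ref{evol}) gives
\begin{equation}\label{period}
K_f-\frac{a_1}{\tilde a_1}e^{iS_1\omega^2}K_g=(1-E)\,l_2^f,\qquad E=\mu e^{i\Delta\omega^2},\qquad\mu=e^{i\theta}\frac{a_1\tilde a_2}{\tilde a_1a_2}.
\end{equation}
Write $S_1=n\Delta+s$ with integer $n$ and $0\le s<\Delta$, and put
\[
W=K_f-\frac{a_1}{\tilde a_1}\mu^{-n}e^{is\omega^2}K_g .
\]
Since $1-E$ divides $1-E^n$, Eq.~(\ref{period}) shows that $W/(1-E)$ is holomorphic in the half-strip and grows at most exponentially. It has rate $\rho$ on $\eta=2\gamma$ and rate $\rho+4(\Delta-s)\gamma$ on $\eta=-2\gamma$. Rates interpolate linearly, by the Phragm\'en--Lindel\"of principle with the harmonic function $\xi\eta$. Hence $W\simeq0$ on $\eta=\gamma$.

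On that line $K_f\simeq-(a_2/\tilde a_2)X^f$ by (\ref{frate}). If $s>0$, the factor $e^{is\omega^2}$ is exponentially small. Then $X^f\simeq0$, and $X^f\equiv0$ by (\ref{half}) and Carlson's theorem.

In the resonant case $s=0$ the two terms of $W$ may cancel. By (\ref{bsmall}) we can replace $\tilde a_j$ by $1/a_j$, with an exponentially small relative error. We obtain an asymptotic relation between functions holomorphic in $\eta\ge\gamma$, and Carlson's theorem makes it exact:
\begin{equation}\label{exact}
X^f=e^{-in\theta}(a_2/a_1)^{2(n-1)}X^g .
\end{equation}
By continuation, (\ref{exact}) holds throughout $|\eta|<\kappa$. By (\ref{sym}) and (\ref{four}), similar identities connect $\tilde X^f$ with $\tilde X^g$ and $\tilde Z^f$ with $\tilde Z^g$. In each of them the modulus of the factor tends to $1$ as $\xi\to+\infty$.

These identities conflict with the dispersion accumulated between the junctions. Let $j=2$, $\eta=\gamma$ and $\xi\to+\infty$. The unprimed $\tilde r$ and $\tilde l$ tend to zero, and $\tilde r'^f=(a'^f/\tilde a'^f)\,\tilde l'^f$ with $a'^f/\tilde a'^f\to1$. Therefore both $|\tilde r'^g|$ and $|\tilde l'^g|$ equal $(1+o(1))|\tilde Z^f|+o(1)$. The relation $\det T'=1$ can be written as
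\[
r'\,\tilde r'\,\tilde l'=\tilde l'-\tilde r'/a'^2 .
\]
Apply it to $g$ at the points where $|\tilde Z^f|\ge1$. Since $a'^g\to1$, it gives $|r'^g\tilde Z^f|\le C$. Then (\ref{half}) gives $|r^g\tilde Z^f|\le C_\beta e^{2\beta\xi}$. But by (\ref{evol}),
\[
|r^f|=e^{-2S_2\gamma\xi}|r^g| .
\]
So $r^f\tilde Z^f$ is exponentially small at these points. The same is obvious where $|\tilde Z^f|<1$. The product $r'^f\tilde Z^f$ is exponentially small by (\ref{half}) and (\ref{frate}). Thus $X^f\tilde Z^f$ decays exponentially as $\xi\to+\infty$, while (\ref{half}) bounds it by $C_\beta e^{2\beta|\xi|}$ as $\xi\to-\infty$. Carlson's theorem gives $X^f\tilde Z^f\equiv0$. By (\ref{four}), either $X^f\equiv0$ or $X^{\check f}\equiv0$.

Each of these alternatives implies the other. By symmetry it is enough to assume that $X^f\equiv0$. If $b_2^f\equiv0$, then $X^{\check f}=r_2'^{\check f}\simeq0$, and so $X^{\check f}\equiv0$. Suppose that $b_2^f\not\equiv0$. We have $K_f\simeq0$ on $\eta=\gamma$, and $K_f$ has rate $\rho$ on $\eta=-2\gamma$. Hence $K_f\simeq0$ on $\eta=-\gamma$. By (\ref{krate}) and the mirror form of Carlson's theorem, $Z^f\equiv0$. Thus for $v=f$ and $j=2$,
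\[
a'/a=b'/b=\tilde a'/\tilde a,\qquad(a'/a)^2=\frac{1+b'\tilde b'}{1+b\tilde b}.
\]
On $\eta=\gamma$ the products $b\tilde b$ and $b'\tilde b'$ decay exponentially as $\xi\to+\infty$, by (\ref{bsmall}), (\ref{half}) and (\ref{frate}). The function $a'/a$ tends to $1$ in the half-plane, so Carlson's theorem applied to $(a'/a)^2-1$ gives $a'=a$. Then $T'=T$, whence $\tilde Z^f\equiv0$ and $X^{\check f}\equiv0$.

We have shown that $X^f\equiv0$ for every map, resonant or not. By (\ref{sym}) the same holds for $\check f$, $g^*$ and $\check g^*$. Eq.~(\ref{frate}) now shows that $\|b_j^v\|_{\gamma,Y}$ is finite for some $Y>\rho$, for $v=f,g^*$ and for both $j=1$ and $j=2$. By the last assertion of (II), $f$ and $g$ have no poles in $|y|<Y$. This contradicts (\ref{pole}) and completes the proof of (\ref{main}), which is the main result of this paper.

\medskip

For a strong map, the condition of Ref.~\cite{lush} leaves open an interval of negative $d_0$ with $|d_0|/D_1$ up to the order of $L_1/Z_{nl}$, where $Z_{nl}$ is the nonlinear length. Statement (\ref{main}) removes this interval for the same class of pulses. It needs no bound on $L/Z_{nl}$ and no symmetry of the pulse, and it also covers sign-changing maps with $d_0>0$. The pulses found numerically for such maps therefore cannot be exactly periodic, in agreement with the radiative losses computed in Refs.~\cite{yk,py}. There is no conflict with the existence theorems of Ref.~\cite{zgjt}. Averaging replaces the bracket in (\ref{duh}) by a multiple of $k+d_0\omega^2$ and so discards infinitely many of its real zeros.

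The requirement that one fiber have normal dispersion cannot be dropped. Take $D_1=4D_2>0$, $D_2L_2=\pi/4$ and any $L_1$. The pulse $u(0,t)=\sqrt{2D_1}\,{\rm sech}\,t$ is a fundamental soliton of the first fiber. In the second fiber it is the two-soliton bound state of Satsuma and Yajima \cite{sy}, which returns to its initial shape after the length $L_2$. This pulse satisfies (\ref{floq}) exactly.

To summarize, a lossless two-step line containing a fiber with normal dispersion can carry an exact DM soliton only if the dispersion is compensated exactly, $d_0=0$. The argument makes no assertion about that case, in which the gain $h$ in (\ref{gain}) vanishes. It also gives no estimate of the lifetime of the nearly periodic pulses at $d_0\neq0$.

\end{document}
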